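# Cut Elimination and Completeness for the Self-Dual Flag Modality

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Flag* is a self-dual modality on coherence spaces that supports contraction and duplication with respect to the non-commutative connective of pomset logic and BV. Retoré constructed it in 1994 in answer to a question of Girard. He has since asked for a deductive system that matches it and has cut elimination.

We solve this problem for both pomset logic and BV. For pomset logic we define finite cut-free nets and show that every proof has a net with the same denotation. A formula has a net exactly when it has a non-empty dinatural family of cliques in Retoré's model, and we characterise the families that proofs denote. For BV we prove that cut and all the other "up" rules are admissible. Both logics are conservative extensions, and both are PSPACE-complete.

**Keywords:** Linear Logic, Pomset Logic, Deep Inference, Coherence Spaces, Full Completeness

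## 1 Introduction

We give proof systems for Retoré's flag modality [13, 16], extending pomset logic [14] and the system BV [7]. We prove cut elimination for both, and we prove the first complete for the model in which the modality was found.

### 1.1 Pomset Logic, BV, and Flag

Linear logic permits contraction on ?A but not on its dual. Girard [6, p. 257] reported that attempts to find a self-dual variant of this modality in coherence spaces had failed. Retoré found one by contracting along the self-dual connective *before* or *seq*, written ◁. His modality, which we write ⋆A, is a lexicographic power of A indexed by Cantor space. It satisfies (⋆A)^⊥ = ⋆(A^⊥) and ⋆A ≅ ⋆A ◁ ⋆A.

There are two established logics of ◁. Pomset logic is defined by proof nets, and a proof structure is a net exactly when it denotes a clique [15]. BV is a deep inference system, and has no shallow presentation [18]. Nguyễn and Straßburger [11] showed that BV is strictly weaker than pomset logic. BV is NP-complete [8], and pomset logic is Σ₂ᵖ-complete [11].

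In 2021 Retoré [16] recorded that no syntax extended pomset logic to flag, although Guglielmi had sketched possible deep inference rules in 2017. He posed the problem of finding a system with cut elimination, based on either BV or pomset nets. He singled out the case of a cut between two contractions, which cannot occur in linear logic.

Showing that a system matches the model raises a further difficulty. A formula with flags behaves like an infinite multiplicative formula, and it can have uncountably many uniform cliques. A finite proof has to be extracted from any one of them.

### 1.2 Contribution and Outline

Section 2 defines two systems, BVF and PLF. Their flag rules say that ⋆ is self-dual and monoidal, and that ⋆P is equivalent to ⋆P ◁ ⋆P. In view of Guglielmi's sketch we claim no priority for these rules. Our contribution is the cut-free nets and the following results.

1. Every theorem of BVF has a proof without cut or any other "up" rule (Theorem 3.5).
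2. The non-empty dinatural families of cliques are exactly the *correct linkings*, which are certain homeomorphisms (Proposition 4.7).
3. PLF is sound and complete for the model (Theorem 5.5). Its proofs denote exactly the correct linkings given by prefix substitutions, and each proof has a cut-free net with the same denotation (Theorem 5.6). These are the main results.
4. Both logics are PSPACE-complete (Theorem 6.3).

The first result uses Atkey and Kokke's semantic cut elimination method for BV [1], which descends from Okada's [12]. The second extends to flag the full completeness theorem for multiplicative linear logic with mix in coherence spaces (Tan [17]; see also Loader [10]).

## 2 The Systems BVF and PLF

*Structures* are generated from atoms a by

P, Q, R, S ::= a | a^⊥ | I | P ⊗ Q | P ⅋ Q | P ◁ Q | ⋆P.

Duality exchanges a with a^⊥ and ⊗ with ⅋. It fixes I, and satisfies (P ◁ Q)^⊥ = P^⊥ ◁ Q^⊥ and (⋆P)^⊥ = ⋆(P^⊥). The equations ≃ make the three binary connectives associative with unit I, and make ⊗ and ⅋ commutative. The *depth* of a structure is its maximal nesting of flags.

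Rules are rewrites from conclusion to premise.

| Name | Rule | Co-rule |
|---|---|---|
| Interact | P ⅋ P^⊥ → I | I → P ⊗ P^⊥ |
| Switch | (P ⊗ Q) ⅋ R → P ⊗ (Q ⅋ R) | |
| Sequence | (P ◁ Q) ⅋ (R ◁ S) → (P ⅋ R) ◁ (Q ⅋ S) | (P ⊗ R) ◁ (Q ⊗ S) → (P ◁ Q) ⊗ (R ◁ S) |
| Merge | ⋆P ⅋ ⋆Q → ⋆(P ⅋ Q) | ⋆(P ⊗ Q) → ⋆P ⊗ ⋆Q |
| Tidy | ⋆I → I | I → ⋆I |
| Contract | ⋆P → ⋆P ◁ ⋆P | ⋆P ◁ ⋆P → ⋆P |

The first three rows are BV with its "up" rules. CoInteract is cut, and CoContract is Retoré's duplication. A *step* applies a rule or an equation anywhere in a structure, including under flags. We write P ↠ Q for a sequence of steps. A *proof* of P is a sequence P ↠ I.

A *pomset proof net* for a flag-free structure is a partition of its literal occurrences into dual pairs that satisfies Retoré's correctness criterion. Units are ignored. We only need the semantic form of the criterion, recalled after Lemma 4.4.

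**Definition 2.1.** BVF consists of the rules above. A sequence of its steps is *normal* if it uses no co-rule and uses Interact only on literals. PLF is BVF together with the rule

(Pomset) Sθ → I,

where S is flag-free and comes with a pomset proof net, and θ substitutes structures for atoms.

**Example 2.2.** Sequence and the unit laws give P ⅋ Q ↠ P ◁ Q. Hence there is a normal proof

⋆a ⅋ ⋆a ⅋ ⋆a^⊥ ↠ (⋆a ◁ ⋆a) ⅋ (⋆a^⊥ ◁ ⋆a^⊥) ↠ ⋆(a ⅋ a^⊥) ◁ ⋆(a ⅋ a^⊥) ↠ I.

We now define the cut-free syntax. A *box* of P is an occurrence of a substructure ⋆B that lies under no other flag, and B is its *body*. An *expansion* P° replaces each box by a non-empty bracketed chain p₁ ◁ ⋯ ◁ pₖ of fresh atoms, called *ports*. All ports are distinct. We write B_p for the body of the box of p.

Given a partition of the ports into *groups*, the *premise* of a group g and the *skeleton* are

B_g = ⅋_{p∈g} B_p and P° ⅋ ⅋_g (⊗_{p∈g} p^⊥).

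The skeleton is flag-free, and each premise has smaller depth than P.

**Definition 2.3.** A *pomset flag net*, or simply a *net*, for P consists of an expansion, a partition of its ports into groups, a pomset proof net for the skeleton, and a net for each premise. A *BV-net* is defined in the same way, with a normal proof of the skeleton and a BV-net for each premise.

Every premise is a par of substructures of P, so nets contain no cut formulas. The structure in Example 2.2 has a net with expansion p ⅋ q ⅋ (r ◁ s) and groups {p, r} and {q, s}.

**Proposition 2.4.** A net for P yields a PLF proof of P, and a BV-net yields a BVF proof.

*Proof.* Let θ send each port p to ⋆B_p, and put T = ⊗_g ⅋_{p∈g} p. The skeleton is P° ⅋ T^⊥. By Contract, CoInteract and Switch,

P ↠ P°θ ↠ P°θ ⅋ (Tθ ⊗ T^⊥θ) ↠ Tθ ⊗ (P° ⅋ T^⊥)θ.

The second factor reduces to I, either by Pomset or by substituting into the proof of the skeleton. Merge gives Tθ ↠ ⊗_g ⋆B_g. We finish by induction on depth and Tidy. ∎

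## 3 Cut Elimination for BVF

We follow Atkey and Kokke [1] in applying the Day construction [4] and then the Chu construction [2] to normal derivations. What has to be added is a flag on lower sets. In this section ↠ means normal derivation.

A set F of structures is a *lower set* if P ↠ Q ∈ F implies P ∈ F. Write ↓ for the lower set generated by a set, and define

- E = ↓{I},
- F • G = ↓{P ⅋ Q : P ∈ F, Q ∈ G},
- F ◁ G = ↓{P ◁ Q : P ∈ F, Q ∈ G},
- F ⊸ G = {P : P ⅋ Q ∈ G for all Q ∈ F}.

Thus E is the set of structures with normal proofs. Both products are monotone and associative with unit E, and • is commutative with residual ⊸. Sequence gives

(F ◁ G) • (F′ ◁ G′) ⊆ (F • F′) ◁ (G • G′).

Let Chu be the set of pairs x = (x⁺, x⁻) of lower sets with x⁺ • x⁻ ⊆ E. Put x ≤ y when x⁺ ⊆ y⁺ and y⁻ ⊆ x⁻. Define

- I = (E, E) and ¬x = (x⁻, x⁺),
- x ⊗ y = (x⁺ • y⁺, (x⁺ ⊸ y⁻) ∩ (y⁺ ⊸ x⁻)) and x ⅋ y = ¬(¬x ⊗ ¬y),
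- x ◁ y = (x⁺ ◁ y⁺, x⁻ ◁ y⁻).

The properties of lower sets just listed are the hypotheses of the following result.

**Proposition 3.1** ([1, Sec. 3.4.3]). Chu is a ∗-autonomous partial order with ¬I = I. The operation ◁ is monotone, associative and self-dual, has unit I, and satisfies (w ◁ x) ⊗ (y ◁ z) ≤ (w ⊗ y) ◁ (x ⊗ z).

**Definition 3.2.** A *flag word* over F is a structure ⋆P₁ ◁ ⋯ ◁ ⋆Pₙ with all Pᵢ ∈ F. The empty word I is allowed only when I ∈ F. Let ⋆F be the lower set generated by the flag words over F.

**Lemma 3.3.** The operation ⋆ is monotone, and

⋆E = E, ⋆F ◁ ⋆F = ⋆F, ⋆F • ⋆G ⊆ ⋆(F • G).

*Proof.* Monotonicity is clear. The structure I is a flag word over E, and every flag word over E reduces to I by Tidy.

Flag words are closed under concatenation. Conversely, a flag word reduces to a concatenation of two flag words, by Contract or by I ≃ I ◁ I.

For the inclusion, take flag words over F and G. If the first is empty, then I ∈ F, so G ⊆ F • G and monotonicity applies. The case where the second is empty is symmetric. Otherwise, use Contract to give the words equal length. Sequence and Merge then reduce their par to ⋆(P₁ ⅋ Q₁) ◁ ⋯ ◁ ⋆(Pₙ ⅋ Qₙ), with Pᵢ ∈ F and Qᵢ ∈ G. ∎

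**Proposition 3.4.** The formula ⋆x = (⋆x⁺, ⋆x⁻) defines a monotone self-dual operation on Chu. It satisfies ⋆I = I, ⋆x ◁ ⋆x = ⋆x and ⋆x ⊗ ⋆y ≤ ⋆(x ⊗ y).

*Proof.* The operation is well defined because ⋆x⁺ • ⋆x⁻ ⊆ ⋆(x⁺ • x⁻) ⊆ ⋆E = E. Lemma 3.3 gives all the claims directly, except for the negative half of the inequality. For that half,

⋆(x⁺ ⊸ y⁻) • ⋆x⁺ ⊆ ⋆((x⁺ ⊸ y⁻) • x⁺) ⊆ ⋆y⁻.

Hence ⋆((x ⊗ y)⁻) ⊆ ⋆x⁺ ⊸ ⋆y⁻. The same holds with x and y exchanged. ∎

**Theorem 3.5.** Every structure provable in BVF has a normal proof.

*Proof.* Interpret structures in Chu by ⟨a⟩ = (↓{a^⊥}, ↓{a}) and ⟨a^⊥⟩ = ¬⟨a⟩. These pairs belong to Chu by atomic Interact. By Propositions 3.1 and 3.4 and duality, each BVF step P → Q gives ⟨Q⟩ ≤ ⟨P⟩. So if P is provable, then I ≤ ⟨P⟩, and hence ⟨P⟩⁻ ⊆ E.

It remains to show P ∈ ⟨P⟩⁻, by induction on P. The cases of literals, I, ⅋, ◁ and ⋆ follow from the definitions. For P ⊗ Q, let R ∈ ⟨P⟩⁺. Since P ∈ ⟨P⟩⁻, we have P ⅋ R ∈ E. Therefore

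(P ⊗ Q) ⅋ R ↠ Q ⊗ (P ⅋ R) ↠ Q ∈ ⟨Q⟩⁻.

Thus P ⊗ Q ∈ ⟨P⟩⁺ ⊸ ⟨Q⟩⁻. The other membership is symmetric. ∎

## 4 Coherence Semantics

### 4.1 Positions and Signs

Order the signs by − < 0 < +. A *coherence space* A is a set |A| of *tokens*, its *web*, with a symmetric sign function s_A on pairs of tokens that is zero exactly on the diagonal. A *clique* is a set of tokens with no negative pair.

Duality negates signs, and I has one token. The binary connectives take the product of the webs and combine signs as follows. Each has unit 0. On non-zero signs, ⊗ is the minimum, ⅋ is the maximum, and ◁ returns its first argument. All three operations are monotone and associative. A *linear map* A → B is a clique of A^⊥ ⅋ B, and linear maps compose as relations.

Let Ω = {0,1}^ω, with the product topology and the lexicographic order. A *cylinder* is a set uΩ, where u is a finite word. The tokens of ⋆A are the locally constant functions Ω → |A|. The sign of f ≠ g is s_A(f(w), g(w)) at the least w where they differ [16]. The connectives act on linear maps componentwise, and ⋆ acts pointwise. A valuation V of atoms by coherence spaces thus gives a space ⟦P⟧_V.

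**Definition 4.1.** The space X(P) of *positions* is a point if P is a literal, and is empty if P = I. Binary connectives take disjoint unions, and X(⋆P) = Ω × X(P).

So X(P) is the disjoint union of compact spaces X_ℓ = Ω^d, one for each literal occurrence ℓ, where d is the number of flags above ℓ. Positions of atoms are *positive*, and positions of their duals are *negative*. By compactness, a token of ⟦P⟧_V is a locally constant function on X(P) that sends positions of a and a^⊥ into |V(a)|.

Order each X_ℓ lexicographically by coordinates. A point is *dyadic* if each coordinate is eventually 0. Dyadic points are dense. Every non-empty closed subset of X_ℓ has a least point, which is dyadic if the subset is clopen. Every dyadic point is the least point of arbitrarily small clopen neighbourhoods.

A *signing* is a function σ : X(P) → {−, 0, +} with closed support. Its *value* v_P(σ) is defined by recursion on P.

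- At a literal it is the given sign, and at I it is 0.
- At a binary connective we apply the corresponding sign operation.
- At ⋆P, write σ_w = σ(w, ·) for the *slice* at w. The value is v_P(σ_w) for the least w with σ_w ≠ 0, and is 0 if there is no such w.

The *leading positions* of σ are the least points of its support in the various X_ℓ.

**Lemma 4.2.**

1. v_P(σ) = 0 iff σ = 0, and v_{P^⊥}(−σ) = −v_P(σ).
2. If v_P(σ_w) ≤ v_Q(τ_w) for all w, then v_{⋆P}(σ) ≤ v_{⋆Q}(τ).
3. v_P is monotone.
4. v_P(σ) depends only on the leading positions of σ and their signs.

*Proof.* Part 1 is an induction on P. For part 2, consider the least w at which either slice is non-zero. If both are non-zero there, the hypothesis gives the result. Otherwise it forces the left value to be − or the right value to be +. Part 3 follows by induction from part 2.

Part 4 is also an induction. At a flag, the least w with σ_w ≠ 0 is the least first coordinate of a leading position. The leading positions of σ_w are given by those of σ with first coordinate w. ∎

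Two tokens f and g of ⟦P⟧_V determine a locally constant signing. At a position x it is the sign of (f(x), g(x)) in the relevant V(a), negated if x is negative. By construction, its value is the sign of (f, g) in ⟦P⟧_V.

### 4.2 Linkings and Dinatural Families

**Definition 4.3.** A *linking* of P is a continuous involution h of X(P) that exchanges the positions of a with those of a^⊥, for each atom a. A *test* for h is a signing with σ(hx) = −σ(x) for all x. A test is *finite* if its support is a finite set of dyadic positions.

The linking is *correct* if v_P(σ) ≥ 0 for every locally constant test. We write ⟦h⟧_V for the set of tokens f with f ∘ h = f.

**Lemma 4.4.** A linking h is correct iff every ⟦h⟧_V is a clique.

*Proof.* Two tokens in ⟦h⟧_V determine a locally constant test. Conversely, every such test σ arises in this way. Give each atom the web {−, 0, +}, with s(0, ε) = ε. Let f = 0, and let g be the h-invariant token that equals σ on positive positions. ∎

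Retoré's theorem ([15]; see [16, Sec. 2.2]) says that a pairing of the literals of a flag-free structure is a proof net iff its interpretation is always a clique. So **the pomset proof nets are exactly the correct linkings of flag-free structures.**

**Lemma 4.5.** A correct linking preserves dyadic positions, and v_P(σ) ≥ 0 for each of its finite tests. Conversely, a linking with these two properties is correct.

*Proof.* Let h be correct, and let U ⊆ X_ℓ be non-empty and clopen with hU ⊆ X_m. We claim that h(min U) = min hU. Otherwise x = min U differs from y = h(min hU). Take a locally constant test with support U ∪ hU that is − at x and + at y. Its leading positions are x and hy, and both have sign −. Its value is − by Lemma 4.2, a contradiction.

It follows that h preserves dyadic positions. Given a finite test, replace each positive point x of its support by a clopen neighbourhood U_x with least point x, and replace hx by hU_x. Choose these sets small enough to be disjoint, with each inside one X_ℓ. By the claim, the resulting locally constant test has the same leading positions and signs. So it has the same value.

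For the converse, restrict a locally constant test to its leading positions and their images under h. This gives a finite test with the same value. ∎

A token splits into its negative and positive parts. We regard a set of tokens as a relation from negative parts to positive parts. For a family R of relations between the webs of V and W, let R^♯ relate two parts when their values are R-related at every position. Dinaturality then takes the following form.

**Definition 4.6.** A family of cliques t_V of ⟦P⟧_V is *dinatural* if R^♯ ∘ t_V = t_W ∘ R^♯ for every family of linear maps R_a : V(a) → W(a). It is *non-empty* if some t_V is non-empty. A structure is *valid* if it has a non-empty dinatural family.

**Proposition 4.7.** The map h ↦ ⟦h⟧ is a bijection from the correct linkings of P to its non-empty dinatural families.

*Proof.* As a relation, ⟦h⟧_V is the function f ↦ f ∘ h. So the family is non-empty and dinatural. It determines h because clopen sets separate points.

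Conversely, let t be non-empty and dinatural. Call a coherence space *discrete* if all pairs of distinct tokens are negative, and *complete* if all are positive. The identity relation from a discrete space to any space on the same web is linear. So t_V depends only on the webs. Every relation from a discrete space to a complete space is linear. So the dinaturality equation holds for all relations.

With discrete spaces, two tokens that differ only in their positive parts have sign −. With complete spaces, the same holds for two tokens that differ only in their negative parts. Hence each t_V is a partial bijection.

Let **1** be the valuation with singleton webs. The total relation from V to **1**, for some V with t_V non-empty, shows that t is non-empty at **1**. The total relations to and from **1** then show that every t_W is total and surjective.

Now give the atom a the web {0,1}, and give every other atom a singleton web. Then t is a bijection from the clopen sets of positions of a^⊥ to the clopen sets of positions of a. Naturality for the functions {0,1}² → {0,1}, including the projections, shows that it preserves the Boolean operations. By Stone duality it is precomposition with a homeomorphism.

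These homeomorphisms and their inverses form a linking h. Naturality for characteristic functions of single tokens gives t_W(f) = f ∘ h for every W. Finally, h is correct by Lemma 4.4. ∎

### 4.3 Interpreting Proofs

**Definition 4.8.** A linking is *finitary* if every position has a neighbourhood u₁Ω × ⋯ × u_dΩ in its X_ℓ on which the linking is a prefix substitution

(u₁z₁, …, u_d z_d) ↦ (u′₁z₁, …, u′_d z_d)

into some X_m = Ω^d. Maps of this kind also define the Thompson–Brin groups [3].

We give each step P → Q a finitary linking k of Q^⊥ ⅋ P.

- The equations, Switch, Sequence, Merge and Tidy join corresponding positions on the two sides.
- Contract joins the positions (0w, x) and (1w, x) to the position (w, x) of the first and second copy respectively.
- Interact joins corresponding positions of the two dual structures. Pomset does the same for aθ and a^⊥θ along each link of the given net.
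- A co-rule has the same linking as its dual rule.
- In a context, k acts as the identity on the additional positions and coordinates.

**Lemma 4.9.** These linkings are correct.

*Proof.* For signs, (−q) ⅋ p ≥ 0 iff q ≤ p. So we must show v_Q(τ) ≤ v_P(σ) for each locally constant test (−τ, σ). This condition passes to contexts by monotonicity and Lemma 4.2(2).

For the equations, Tidy and Contract, the two values are equal. Interact follows from Lemma 4.2(1). For Pomset, the values of the substituted literals form a test for the given net.

Switch requires p ⊗ (q ⅋ r) ≤ (p ⊗ q) ⅋ r. This is clear if r ≥ 0. If r = −, the left side is − unless q = + and p ≥ 0, and then both sides are +.

Sequence requires (p ⅋ r) ◁ (q ⅋ s) ≤ (p ◁ q) ⅋ (r ◁ s). According as p ⅋ r is −, 0 or +, the left side is −, the sides are equal, or the right side is +.

For Merge, the two values vanish together. If ⋆(P ⅋ Q) has value +, then P or Q has value + in the first non-zero slice. So ⋆P or ⋆Q has value +. ∎

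The *denotation* of a proof is the composite of the linear maps ⟦k⟧_V of its steps. As usual, linkings compose by following paths. Since the position spaces are infinite, we must show that the paths end.

**Lemma 4.10.** Let h and k be correct linkings of Q and Q^⊥ ⅋ P. There is a correct linking e of P such that each ⟦e⟧_V is the image of ⟦h⟧_V under ⟦k⟧_V. If h and k are finitary, so is e.

*Proof.* Identify X(Q^⊥) with X(Q). Consider paths x₀, …, x_m inside X(Q) that apply h and k alternately. We claim that no such path visits the same X_ℓ twice.

Take a shortest counterexample. Its endpoints lie in one X_ℓ, and no other two of its points share an occurrence. Each step changes polarity, so m is even. Nearby starting points give paths through the same occurrences, so we may assume that the path is dyadic. Reversing it if necessary, assume x₀ ≤ x_m.

A non-zero finite test for h has value + in Q. A non-zero finite test for k supported in X(Q) has value − in Q, by Lemma 4.2(1).

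Let σ be supported on the path and alternate in sign along it. Let σ′ and σ″ be its restrictions to {x₀, …, x_{m−1}} and {x₁, …, x_m}. Then σ and σ′ have the same leading positions. If the first step is h, choose σ(x₀) = −. Now σ′ is a test for h, σ″ is a test for k, and σ ≤ σ″. This gives the contradiction

(+) = v_Q(σ′) = v_Q(σ) ≤ v_Q(σ″) = (−).

If the first step is k, choose σ(x₀) = + and argue dually. This proves the claim.

Hence the alternating paths in X(Q) ⊔ X(P) have bounded length, and the maximal ones have both ends in X(P). Let e exchange the two ends. Locally e is a fixed composite of h and k. So it is a linking, and it is finitary if they are.

A token of P extends to a token invariant under h and k iff it is invariant under e, the extension being constant along paths. So ⟦e⟧_V is the required image. It is therefore a clique, and e is correct by Lemma 4.4. ∎

Induction on the length of a proof now gives soundness.

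**Theorem 4.11.** Every PLF proof of P denotes ⟦h⟧ for a correct finitary linking h of P.

The *linking of a net* is the linking of its proof from Proposition 2.4. It can be read off from that proof. The bracketing of each chain gives each port p a binary address u_p, and the cylinders u_pΩ of each box partition Ω. Write boxed positions as (b, w, x), where b is a box, w ∈ Ω, and x is a position of its body. Write b_p for the box of p.

Outside the boxes, the linking follows the skeleton. Inside them, if the linking of the net for B_g joins x ∈ X(B_p) to y ∈ X(B_q), then

h(b_p, u_p z, x) = (b_q, u_q z, y) for all z ∈ Ω. (1)

## 5 Completeness and Cut Elimination for PLF

Fix a correct linking h of P, not necessarily finitary. The unboxed positions are exactly the isolated points of X(P), so h permutes them. The *time* of a boxed position (b, w, x) is w. We write π(y) for the time of a position y.

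**Lemma 5.1.** If x is a boxed dyadic position, there are dyadic positions y arbitrarily close to x with π(y) > π(x) and π(hy) > π(hx).

*Proof.* Let x lie in the clopen set U = X_ℓ ∩ hX_m. The map h preserves the order of dyadic points of U. Indeed, suppose y < y′ and hy′ < hy. The finite test that is − at y and hy′, and + at hy and y′, then has value −.

Choose a dyadic y ∈ U close to x with π(y) > π(x). This is possible because a dyadic time is a limit of later dyadic times. Similarly, choose a dyadic z ∈ hU with π(z) > π(hx), so close to hx that π(hz) < π(y). Then hz < y, so z < hy. Therefore π(hx) < π(z) ≤ π(hy). ∎

A *fibre* is a pair (b, w) of a box and a dyadic time. We identify it with the set of positions of b at that time. Two fibres are *adjacent* if h sends a dyadic position of one into the other. The connected components of this graph will supply the groups of our net.

A *window* for (b, w) is the part of b lying over a cylinder with least point w. Any finite set of fibres has pairwise disjoint windows. Within a box, these are ordered as their fibres are.

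The next lemma is the key step. By shifting links slightly forwards in time, we can make any one fibre of a connected set positive and all the others negative.

**Lemma 5.2.** Let T be a finite rooted tree in the graph of fibres, with at least one edge. Fix disjoint windows for its vertices. There is a finite test supported in these windows whose first non-zero slice has value + in the root window and value − in every other window.

*Proof.* For each edge choose a dyadic pair {x, hx} that witnesses it. By Lemma 5.1 and continuity, we can move this pair so that both ends lie in the corresponding windows, strictly later than their fibres but arbitrarily close to them.

Move the pairs in order from the leaves towards the root. When treating the edge from a vertex to its parent, place the end in that vertex's window earlier than all the points already placed there. This is possible because those finitely many points are strictly later than the fibre.

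Give each pair the sign − at the child and + at the parent. In a non-root window, the first non-zero slice has a single point in its support, with sign −. In the root window, all the signs are +. ∎

**Proposition 5.3.**

1. Each component K contains at most one fibre of each box.
2. Let B_K be the par of the bodies of the boxes met by K. Then h restricts to a correct linking h_K of B_K.
3. Let 𝒦 be a finite set of components that together meet every box. Expand P with one port for each of their fibres, ordered by time, and take the members of 𝒦 as groups. Then the skeleton has a pomset proof net that agrees with h on the unboxed literals of P.

*Proof.* (1) Suppose a simple path joins (b, w) to (b, w′), with w < w′. Apply Lemma 5.2 to this path with root (b, w′). The root window is not the earliest window in its box. So every box has value − or 0, and the unboxed literals have sign 0. The test is non-zero, so P has value −. This contradicts Lemma 4.5.

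(2) By part 1, the union of the fibres of K is a closed set, which we identify with X(B_K). Its dyadic points are dense in it, and h maps them into it. So h restricts to a linking h_K that preserves dyadic positions.

A finite test for h_K is also a finite test for h. If it gave B_K the value −, each body would have value − or 0, and then P would have value −. So h_K is correct by Lemma 4.5.

(3) Link the unboxed literals by h, and link each port p to p^⊥. Let ρ be a non-zero test for this linking of the skeleton. Suppose some group has a port of sign − and none of sign +. Then its tensor ⊗p^⊥ has value +, and so does the skeleton.

Otherwise, each group either has all signs zero or contains a +. Define ρ′ ≤ ρ on P° as follows. Set singleton groups to 0. In every other non-zero group, keep one + and set the remaining ports to −. Leave the other signs unchanged.

Choose disjoint windows for all the fibres in 𝒦. For each group on which ρ′ is non-zero, apply Lemma 5.2 to a spanning tree rooted at its + port. Combine these tests with ρ on the unboxed literals to obtain a finite test σ for h.

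Under σ, the value of each box is the first non-zero sign of ρ′ on its chain, or 0 if there is none. Hence

v_{P°}(ρ) ≥ v_{P°}(ρ′) = v_P(σ) ≥ 0.

Since ρ is non-zero on P°, the first of these values is +. So the skeleton has value +. ∎

**Proposition 5.4.** If P has a correct linking h, then P has a net. If h is finitary, then P has a net whose linking is h.

*Proof.* We prove both claims by induction on depth. If P has no boxes, h is already a net. Otherwise, for the first claim, choose a component through each box. Proposition 5.3 gives a correct skeleton and correct linkings of the premises, so the induction hypothesis applies.

For the second claim we must choose components that account for all of h. By compactness there is an N such that h is a single prefix substitution on every product of cylinders of length N. So, for a word u with |u| ≥ N and a position x of the body of b,

h(b, uz, x) = (b′, u′z, x′) for all z ∈ Ω, (2)

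where b′, u′ and x′ do not depend on z, and |u′| ≥ |u| − N. Call (b′, u′) a *successor* of (b, u). It depends on x in a locally constant way, so each successor is witnessed by a dyadic x. For dyadic z, the fibres adjacent to (b, uz) are therefore the fibres (b′, u′z) given by its successors.

Let n be the number of boxes. For |u| = nN, let K(b, u) be the set of pairs reached from (b, u) in at most n − 1 successor steps. All the words involved have length at least N. Components have at most n fibres. So for every dyadic z, the component of (b, uz) is

{(b′, u′z) : (b′, u′) ∈ K(b, u)}. (3)

Take z = 10^ω, for which u′z determines u′. Then (3) and Proposition 5.3(1) show that K(b, u) has at most one pair for each box and is closed under successors.

Retain those K(b, u) in which b is the leftmost box that occurs. Every component has the form (3) for exactly one retained K(b, u) and one z, as both are determined by its fibre in its leftmost box. Hence, in each box b′, every dyadic time lies in exactly one of the cylinders u′Ω given by the retained sets. These finitely many cylinders therefore partition Ω, and their words are the leaves of a full binary tree.

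Let 𝒦 consist of the components (3) for the retained sets and z = 0^ω. Bracket each chain according to its tree, and apply Proposition 5.3. By (2), each h_K is finitary. By induction it is the linking of a net for B_K. Comparing (1) with (2) shows that the resulting net for P has linking h. ∎

**Theorem 5.5 (Completeness).** For a structure P, the following are equivalent:

1. P is provable in PLF;
2. P is valid in coherence spaces;
3. P has a net.

*Proof.* The first implies the second by Theorem 4.11 and Proposition 4.7. The second implies the third by Propositions 4.7 and 5.4. The third implies the first by Proposition 2.4. ∎

**Theorem 5.6 (Cut elimination and definability).** Every PLF proof has a net with the same denotation. The denotations of proofs of P are exactly the families ⟦h⟧ with h a correct finitary linking of P.

*Proof.* Combine Theorem 4.11 with the second claim of Proposition 5.4. ∎

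**Remark 5.7.** The restriction to finitary linkings cannot be dropped. The correct linkings of ⋆a^⊥ ⅋ ⋆a are the increasing homeomorphisms of Ω. They are increasing by the first paragraph of the proof of Lemma 5.1. Conversely, an increasing homeomorphism pairs the two leading positions of any non-zero test, so it is correct.

There are uncountably many such homeomorphisms. The finitary ones form Thompson's group F, in agreement with Fiore and Leinster's description of F by an object isomorphic to its own square [5].

## 6 Complexity

Nets also give a decision procedure. We first show that BV-nets suffice for BVF.

**Lemma 6.1.** In a net or BV-net, two ports whose least common connective in P° is ◁ belong to different groups. In particular, a group has at most one port from each box.

*Proof.* The skeleton has a correct linking, by Theorem 4.11 in the case of a BV-net. This linking joins each port to its dual. Suppose p precedes q and they share a group. Consider the test that is − at p and q^⊥, and + at q and p^⊥. It gives both P° and the tensor of that group the value −. So the skeleton has value −, a contradiction. ∎

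**Proposition 6.2.** A structure is provable in BVF iff it has a BV-net.

*Proof.* One direction is Proposition 2.4. For the other, I has a BV-net. By Theorem 3.5 it suffices to show that, if P → Q is a normal step and Q has a BV-net, then so does P. The same theorem shows that we need only check that the new skeleton is provable. We use induction on the larger of the two depths.

If the step is inside a box, keep the expansion and the groups. By Lemma 6.1, each premise changes by at most one step, and the induction hypothesis applies. Otherwise there are four cases.

- *An equation, Switch, Sequence or atomic Interact.* Give corresponding boxes the same chains. Then P° → Q°.
- *Contract.* Concatenate the chains of the two copies, and keep the groups.
- *Merge.* Let the merged box have ports p₁, …, pₖ. Give the two original boxes the chains q₁ ◁ ⋯ ◁ qₖ and r₁ ◁ ⋯ ◁ rₖ. Replace pᵢ in its group by qᵢ and rᵢ. By Sequence, the new skeleton reduces to the old one with qᵢ ⅋ rᵢ substituted for pᵢ. The premises change only by equations, which the induction hypothesis covers.
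- *Tidy.* Give the new box one port p, in a group of its own with premise I. For every flag-free context C, Switch and Sequence give C{p} ⅋ p^⊥ ↠ C{p ⅋ p^⊥} → C{I}. So the new skeleton reduces to the old one. ∎

A flag-free structure is its own skeleton. So BVF is conservative over BV, and PLF is conservative over pomset logic. In particular the two systems differ, by [11].

The lower bound below evaluates one quantifier at each modal depth, as in Ladner's argument for modal logic [9]. We have no weakening, so we arrange that every unused alternative is itself a theorem.

**Theorem 6.3.** Provability in BVF and provability in PLF are PSPACE-complete, even for structures without ⊗.

*Proof. Upper bound.* Let P have size n, and consider a net or BV-net for it. Keep one group through each box, and delete the other groups by substituting I for their ports. The skeleton remains provable. At most n groups remain. By Lemma 6.1, the skeleton now has size O(n²), and each premise has size at most n.

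We can therefore guess the expansion and the groups, check the skeleton, and check the premises recursively, one at a time. Skeletons can be checked in NP for BV [8] and in Σ₂ᵖ for pomset logic [11]. The recursion has depth at most n, so the procedure uses non-deterministic polynomial space. Savitch's theorem gives the bound.

*Lower bound.* Take a quantified Boolean formula with variables x₁, …, xₙ, quantified in that order, and with clauses C₁, …, C_m. Use atoms cⱼ and eᵢ. For a Boolean literal λ, put

R_{n+1}(λ) = ⅋_{j : λ∈Cⱼ} (⋆cⱼ ⅋ ⋆cⱼ^⊥) and Rᵢ(λ) = ⋆R_{i+1}(λ).

All these structures are provable in BVF. Put G_{n+1} = ⅋ⱼ ⋆cⱼ. If xᵢ is existential, put

Gᵢ = (⋆R_{i+1}(xᵢ) ◁ ⋆R_{i+1}(¬xᵢ)) ⅋ ⋆G_{i+1}.

If xᵢ is universal, put

Gᵢ = (⋆(eᵢ ⅋ R_{i+1}(xᵢ)) ◁ ⋆(eᵢ ⅋ R_{i+1}(¬xᵢ))) ⅋ ⋆(eᵢ^⊥ ⅋ G_{i+1}).

The structure G₁ can be computed in polynomial time. For a set β of literals, let Hᵢ(β) = Gᵢ ⅋ ⅋_{λ∈β} Rᵢ(λ).

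Regard an assignment α to x₁, …, x_{i−1} as a set of literals. Call it *winning* if it makes the remaining quantified formula true. We prove two claims by downward induction on i.

(a) *If α is winning, then Hᵢ(α) is provable in BVF.*

For i = n + 1, the structure is a par containing, for each j, some number r ≥ 1 of copies of ⋆cⱼ^⊥ and r + 1 copies of ⋆cⱼ. Cancel r − 1 pairs and use Example 2.2.

If xᵢ is existential, choose λ ∈ {xᵢ, ¬xᵢ} with α ∪ {λ} winning. Reduce the other alternative to I. Merging the remaining boxes gives ⋆H_{i+1}(α ∪ {λ}), which is provable.

If xᵢ is universal, merge all the boxes other than the two alternatives. Contract, Sequence, Merge and Interact then give ⋆H_{i+1}(α ∪ {xᵢ}) ◁ ⋆H_{i+1}(α ∪ {¬xᵢ}), which is provable.

(b) *If β ⊆ α and Hᵢ(β) is provable in PLF, then α is winning.*

For i = n + 1, the structure has a linking and contains every cⱼ. So it contains every cⱼ^⊥, and β meets every clause. For i ≤ n, take a net by Theorem 5.5.

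If xᵢ is existential, choose a group through the box ⋆G_{i+1}. By Lemma 6.1 it meets each box at most once, and it meets at most one of the two alternatives. So its premise is H_{i+1}(β′), where β′ ⊆ α ∪ {λ} for some λ ∈ {xᵢ, ¬xᵢ}. By induction, α ∪ {λ} is winning.

If xᵢ is universal, let λ be either literal, and choose a group through its alternative. The premise contains eᵢ, so it must contain eᵢ^⊥. The group therefore meets the box ⋆(eᵢ^⊥ ⅋ G_{i+1}), and by Lemma 6.1 it misses the other alternative. So the premise is eᵢ ⅋ eᵢ^⊥ ⅋ H_{i+1}(β′), with β′ ⊆ α ∪ {λ}. Substituting I for eᵢ shows that H_{i+1}(β′) is provable. By induction, α ∪ {λ} is winning.

Every BVF proof is a PLF proof. So, in either system, G₁ is provable exactly when the quantified Boolean formula is true. ∎

## 7 Extensions and Future Work

We have given cut-free calculi for flag in both of the settings that Retoré proposed. Over pomset logic, Merge, Tidy, Contract and their duals derive every valid formula of his model, and validity is decidable in polynomial space.

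Retoré also observes that A is a retract of ⋆A. Our systems omit this retraction, and they must do so to be conservative. With cut and duplication it would yield a ⊸ a ◁ a, which is not a theorem of pomset logic. It is also not dinatural: neither a ⊸ ⋆a nor ⋆a ⊸ a has a linking, because a point is not homeomorphic to Ω. We leave open cut elimination for the non-conservative system in which ◁ is idempotent on all structures.

For BVF we have proved admissibility of cut, but not that a normal proof can be chosen with the same denotation. Such a refinement would be the BV counterpart of Theorem 5.6. It also remains to find equations that present equality of denotations on nets. By Remark 5.7, these must include a presentation of Thompson's group F.
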